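\documentclass[a4paper,10pt]{scrartcl}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Which Poisson representable processes are finitary? A multiscale criterion and an application to the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary Poisson representable process on $\bZ^d$ built from finite sets is always a factor of an i.i.d.\ process. Spinka asked for a necessary and sufficient condition for it to be a finitary factor. We give such a condition when the number of shapes of size $n$ grows subexponentially in $n$. The condition asks for the existence of an infinite sequence of scales, and we prove that this cannot be avoided: the parameters for which the process is finitary form a complete analytic set. Hence no criterion in terms of moments, sums or limits exists.

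For the process that also records the individual sets, we give a moment condition that is always sufficient, and is necessary when the number of shapes grows at most exponentially. Using it, we show that in every dimension and at every $\beta>\beta_c$, the restriction of the Ising plus phase to a hyperplane is a finitary factor of an i.i.d.\ process, although the plus phase itself is not.
\end{abstract}

\section{Introduction, main results and outline of the paper}\label{sec:main}

A Poisson representable process, in the sense of Forsstr\"om, Gantert and Steif~\cite{FGS}, is the union of the sets in a Poisson process of subsets of a countable set. We consider the stationary processes on $\bZ^d$, $d\ge1$, whose intensity measure $\nu$ charges only finite sets. Call a non-empty finite set $A\subset\bZ^d$ a \emph{block}, and put $p_A=1-e^{-\nu(\{A\})}$. The process $X$ is obtained by \emph{selecting} each block $A$ independently with probability $p_A$ and taking the union of the selected blocks. Writing $o$ for the origin, we assume throughout that
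\[
 p_{A+x}=p_A<1\quad\text{for all }A,x,\qquad\text{and}\qquad\sum_{A\ni o}p_A<\infty .
\]
In particular $\rho:=\bP(o\in X)<1$. Distances are in the supremum norm, and $\Lambda_r=[-r,r]^d\cap\bZ^d$.

Bethuelsen and Forsstr\"om~\cite{BF} characterized the absence of infinite sets by a mixing property. With it, they ruled out a Poisson representation for the supercritical contact process and for the low-temperature planar Ising plus phase. Here we ask when $X$ has a much stronger form of independence. A process is \emph{finitary} if it has the law of $\varphi(W)$, where $W$ is an i.i.d.\ field on $\bZ^d$, the map $\varphi$ commutes with translations, and $\varphi(W)_o$ is determined by $W|_{\Lambda_\tau}$ for an a.s.\ finite stopping time $\tau$, the \emph{coding radius}. This property detects phase transitions: by van den Berg and Steif~\cite{vdBS}, the Ising plus phase is finitary exactly when the Gibbs measure is unique.

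The definition of $X$ makes it a factor of an i.i.d.\ field, but in general infinitely many blocks must be inspected to conclude that $o\notin X$. Whether $X$ is nevertheless finitary was asked, for blocks of size two, in~\cite[Question 7]{FGS}. Spinka~\cite{Spinka} proved the following.
\begin{itemize}
\item $X$ is finitary if $\sum_{A\ni o}p_Ae^{\lambda|A|}<\infty$ for all $\lambda$, or if $p_{\{o\}}>0$ and this holds for $\lambda=-\log p_{\{o\}}$.
\item If $X$ is finitary, then the sum is finite for some $\lambda>0$.
\item None of these conditions is both necessary and sufficient.
\end{itemize}
He posed two open problems: to find a necessary and sufficient condition for $X$ to be finitary, and to do the same for the process $\hat X$ that records the selected blocks,
\[
 \hat X_x:=\{A-x\colon A\ni x\text{ is selected}\}.
\]

Our answer compares $p_A$ with the probability that $A$ can be concealed, partly by smaller blocks and partly by a region of small density. Fix integers $1\le R_1<R_2<\cdots$, which we call \emph{scales}. Independently of each other and of the blocks, switch on a \emph{flag} $(j,y)$ with probability $q_j:=1/|\Lambda_{R_j}|$, for each $j\ge1$ and $y\in\bZ^d$. Put
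\[
 \xi^j:=\bigcup_{y\colon(j,y)\text{ is on}}(y+\Lambda_{R_j}),\qquad U_k:=\xi^1\cap\dots\cap\xi^k .
\]
Let $V_k(A)$ be the union of the selected blocks that are contained in $A$ and have diameter at most $R_k$, and define
\[
 \kappa_k(A):=\bP\bigl(A\subseteq V_k(A)\cup U_k\bigr).
\]
Finally, let $M_n$ be the number of blocks $A\ni o$ with $|A|=n$ and $p_A>0$.

\begin{theorem}\label{thm:criterion}
\begin{enumerate}[label=(\alph*)]
\item $X$ is finitary if there are scales for which
\begin{equation}\label{eq:criterion}
 \sum_{A\ni o}\frac{p_A}{\kappa_k(A)}<\infty\qquad\text{for every }k\ge1 .
\end{equation}
\item If $X$ is finitary, then there are scales and constants $c_k>0$ such that $p_A\le e^{-c_k|A|}\kappa_k(A)$ for all $k$ and $A$.
\item If $M_n\le e^{o(n)}$ as $n\to\infty$, then $X$ is finitary if and only if \eqref{eq:criterion} holds for some scales.
\end{enumerate}
\end{theorem}

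For any scales, Harris' inequality gives $\kappa_k(A)\ge\bigl(p_{\{o\}}+(1-p_{\{o\}})2^{-k}\bigr)^{|A|}$. So part (a) contains both of the sufficient conditions of Spinka quoted above.

The criterion quantifies over infinite sequences, and one would like to replace it by a moment condition. Our second result says that this is impossible. Let $\cC$ be the set of translation invariant families $p=(p_A)$ such that $p_{\{o\}}=1/2$, such that $p_A\le e^{-|A|/2}$ for $|A|\ge2$, and such that, up to translation, at most one block of each size has $p_A>0$. It is compact in the product topology.

\begin{theorem}\label{thm:analytic}
For every $d\ge1$, the set of $p\in\cC$ for which $X$ is finitary is complete analytic. In particular, it is not a Borel set.
\end{theorem}

A condition built from the numbers $p_A$ by countably many sums, limits and quantifiers over integers defines a Borel set. Thus Spinka's first problem has no solution of that kind, already on $\cC$, where Theorem~\ref{thm:criterion}(c) applies.

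The second problem behaves differently. Let $n_r(A)$ be the least number of sets of diameter at most $r$ that cover $A$.

\begin{theorem}\label{thm:hat}
$\hat X$ is finitary if
\begin{equation}\label{eq:hat}
 \text{for every }\lambda>0\text{ there is }r\text{ such that }\sum_{A\ni o}p_Ae^{\lambda n_r(A)}<\infty .
\end{equation}
If $M_n\le e^{O(n)}$ as $n\to\infty$, this condition is also necessary. In particular, if only connected blocks are selected, then each of $X$ and $\hat X$ is finitary if and only if $\sum_{A\ni o}p_Ae^{\lambda|A|}<\infty$ for some $\lambda>0$.
\end{theorem}

For connected blocks in $d\ge2$, a finitary coding of $X$ was known under a sufficiently large exponential moment, and then with exponential tails~\cite[Theorem 1.4]{Spinka}. That result builds on work of Ray and Spinka~\cite{RS}.

Our last result concerns the Schonmann projection~\cite{Schonmann}, that is, the restriction of the Ising plus phase $\mu^+_\beta$ to a hyperplane. In the planar case it is neither Gibbsian~\cite{Schonmann} nor Poisson representable~\cite{BF}, while one-sided continuity properties were proved in~\cite{BC,vES}. We show that its non-local part can be confined to a Poisson representable process of cubes, to which Theorem~\ref{thm:hat} applies.

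\begin{theorem}\label{thm:Ising}
Let $d\ge1$ and $\beta>\beta_c(\bZ^{d+1})$, and let $\sigma\sim\mu^+_\beta$ on $\bZ^{d+1}$. Then $(\sigma_{(x,0)})_{x\in\bZ^d}$ is finitary.
\end{theorem}

We do not claim that \eqref{eq:criterion} or \eqref{eq:hat} is necessary without the stated bounds on $M_n$, and we give no estimates for the coding radii.

\subsection*{Outline of the paper}

Section~\ref{sec:criterion} contains the proofs of Theorems~\ref{thm:criterion} and~\ref{thm:hat}. They rest on a coupling that adds one block at a time, and on a mixing inequality satisfied by every finitary $X$. Theorem~\ref{thm:analytic} is proved in Section~\ref{sec:analytic}. In Section~\ref{sec:Ising} we prove a finitary version of the Borel--Cantelli lemma and deduce Theorem~\ref{thm:Ising}.

\section{Proofs of Theorem~\ref{thm:criterion} and Theorem~\ref{thm:hat}}\label{sec:criterion}

We start with two estimates for the flags. Every site belongs to $\xi^j$ with probability at least $1-e^{-1}>1/2$. A set of diameter at most $R_j$ lies in a cube with $(R_j+1)^d\ge2^{-d}|\Lambda_{R_j}|$ sites, and any flag $(j,y)$ with $y$ in that cube covers it. Define $b>0$ by $e^{-b}=1-\exp(-2^{-d})$. Harris' inequality then gives
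\begin{equation}\label{eq:cover}
 \bP(A\subseteq\xi^j)\ge2^{-|A|}\qquad\text{and}\qquad\bP(A\subseteq\xi^j)\ge e^{-b\,n_{R_j}(A)} .
\end{equation}

We also use that, for every $r$, there is a finitary colouring of $\bZ^d$ with finitely many colours in which distinct sites within distance $r$ have different colours. To obtain one, give the sites i.i.d.\ uniform labels, and give each site the least colour not used within distance $r$ by a site with a smaller label. This is well defined and finitary, since the probability that a path of $n$ steps of length at most $r$ with decreasing labels starts at $o$ is at most $|\Lambda_r|^n/n!$.

\subsection{Constructing a coding}

The next lemma adds one block to the system. The price is a small decrease in the probabilities of nearby flags. The union of the selected blocks changes only inside $U_k$, but the smaller blocks may be resampled. The lemma is in the spirit of the domination by sprinkling in~\cite[Section 2]{Spinka}.

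\begin{lemma}\label{lem:step}
Fix the scales. For each $k$ there is $C_k<\infty$ with the following property. Let $A$ be a block with $\diam A>R_k$ and $p_A\le1/2$, and let $J$ be the set of flags $(j,y)$ with $j\le k$ and $\dist(y,A)\le R_j$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\cB$ is the family of all blocks $B\subset A$ with $\diam B\le R_k$, and $\kappa=\kappa_k(A)$; or
\item $\cB$ is empty, and $\kappa=\bP(A\subseteq U_k)$.
\end{enumerate}
Put $\delta=C_kp_A/\kappa$, and let $a_e\in[q_j+\delta,1]$ for $e=(j,y)\in J$. Consider two families, each consisting of independent Bernoulli variables:
\begin{itemize}
\item $(I_B)_{B\in\cB}$ and $(f_e)_{e\in J}$, with parameters $p_B$ and $a_e$;
\item $(I'_B)_{B\in\cB\cup\{A\}}$ and $(f'_e)_{e\in J}$, with parameters $p_B$ and $a_e-\delta$.
\end{itemize}
They can be coupled so that $f'\le f$, and so that $\bigcup\{B\colon I_B=1\}$ and $\bigcup\{B\colon I'_B=1\}$ agree outside the set $U_k(f)$ determined by the flags $f$.
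\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(a)]
By \eqref{eq:criterion} we can choose $D_1<D_2<\cdots$ with $D_k\ge R_k$, such that $p_A\le1/2$ whenever $\diam A>D_1$, and such that
\begin{equation}\label{eq:budget}
 C_k|\Lambda_{R_k}|\sum_{A\ni o,\ \diam A>D_k}\frac{p_A}{\kappa_k(A)}\le2^{-k}q_k .
\end{equation}
A block has \emph{level} $k$ if $D_k<\diam A\le D_{k+1}$.

Initially, sample the indicators of all blocks of diameter at most $D_1$, and switch on each flag $(j,y)$ with probability $2q_j$. List the remaining blocks, up to translation, in order of non-decreasing diameter. For a block $A$ of level $k$ in this list, take a fresh finitary colouring such that translates $A+v$ whose $v$ have the same colour have disjoint $R_k$-neighbourhoods. Go through the colours one at a time. In each such \emph{round}, apply Lemma~\ref{lem:step}(i) to all translates of the current colour: using fresh randomness, replace $(I,f)$ by a sample of $(I',f')$ from its conditional law given $(I,f)$. The translates treated in one round involve disjoint sets of variables, and all blocks in their families $\cB$ have been sampled earlier.

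By induction, the following holds after each round, conditionally on the colourings. All flags and all indicators sampled so far are independent, and each indicator has its correct parameter $p_B$. The parameter of the flag $(j,y)$ is lowered only by blocks of level $k\ge j$ within distance $R_j$ of $y$. By \eqref{eq:budget}, the total decrease is at most $\sum_{k\ge j}2^{-k}q_k\le q_j$. So the parameter never falls below $q_j$, and the lemma is always applicable. The current parameters are local functions of the colourings used so far. Hence the state after any given round is a finitary factor of the underlying i.i.d.\ randomness.

Let $X^{(n)}$ be the union of the selected blocks after round $n$. It converges in law to $X$. Suppose that $x\notin\xi^j$ for the initial flags. Flags are never switched on later, so $x\notin U_k$ in every round of level $k\ge j$. Thus $X^{(n)}_x$ does not change after the finitely many rounds of level less than $j$. Initially, the events $\{x\notin\xi^j\}$, $j\ge1$, are independent and have probability $(1-2q_j)^{1/q_j}\ge1/27$, because $q_j\le1/3$. So a.s.\ one of them occurs, and the first one is found by a finite inspection. Therefore $\lim_nX^{(n)}$ exists, is finitary, and has the law of $X$.
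\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For $V,V'\subseteq A$, write $(V',f')\preceq(V,f)$ if $f'\le f$ and $V'\setminus U_k(f)=V\setminus U_k(f)$. This relation is transitive, since $U_k(f)$ increases with $f$. It suffices to couple the two unions and the flags in this order, as the indicators can then be sampled given the unions. By Strassen's theorem, it suffices to compare the expectations of an arbitrary $\preceq$-increasing function $F$.

For $t\in[0,1]$, select $A$ with probability $tp_A$ and give the flags the parameters $a_e-t\delta$. Let $\psi(t)$ be the resulting expectation of $F$. We must show that $\psi'\le0$. Fix $t$, let $V$ be the union of the selected blocks in $\cB$, and put
\[
 \Gamma_e:=\bE\bigl[F(V,f\text{ with }e\text{ on})-F(V,f\text{ with }e\text{ off})\bigr]\ge0 .
\]
Since $A$ is unselected with probability at least $1/2$, differentiation gives
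\begin{equation}\label{eq:derivative}
 \psi'(t)\le p_A\bigl(\bE F(A,f)-\bE F(V,f)\bigr)-\frac\delta2\sum_{e\in J}\Gamma_e .
\end{equation}

The event $G=\{A\subseteq V\cup U_k(f)\}$ is increasing in the indicators and flags, and $\bP(G)\ge\kappa$. On $G$ we have $(A,f)\preceq(V,f)$. Since $F(A,f)$ is increasing in $f$, Harris' inequality yields
\[
 \bE F(A,f)\le\bE[F(A,f)\mid G]\le\bE[F(V,f)\mid G].
\]
Consequently, writing $F$ for $F(V,f)$,
\begin{equation}\label{eq:poincare}
 \bE F(A,f)-\bE F\le\kappa^{-1}\,\bE|F-\bE F|\le\kappa^{-1}\sum_v\bE|F-F^{(v)}| .
\end{equation}
Here $v$ runs through $J\cup\cB$, and $F^{(v)}$ is the value of $F$ after the variable $v$ has been resampled independently. The last inequality follows by passing to an independent copy of all variables, one variable at a time.

The term of a flag $e$ is at most $\Gamma_e$. For $B\in\cB$, let $f^B$ be $f$ with the flags in $J_B=\{(j,y)\colon j\le k,\ y\in B\}$ switched on. Then $B\subseteq U_k(f^B)$, so $F(V,f^B)$ does not depend on $I_B$. Hence
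\[
 \bE|F-F^{(B)}|\le2\,\bE\bigl[F(V,f^B)-F(V,f)\bigr]\le2q_k^{-|J_B|}\sum_{e\in J_B}\Gamma_e .
\]
For the second inequality, switch on the flags of $J_B$ one by one, and use that each is on with probability at least $q_k$. Now $|J_B|\le k|\Lambda_{R_k}|$, and a flag belongs to $J_B$ for at most $2^{|\Lambda_{R_k}|}$ blocks $B$. So the sum in \eqref{eq:poincare} is at most $C'_k\sum_e\Gamma_e$, with $C'_k$ independent of $A$. With $C_k=2C_k'$, the right side of \eqref{eq:derivative} is non-positive.
\end{proof}

\subsection{Mixing forced by a coding}

For a block $B$, let $\pi(B)$ be the probability that the selected blocks contained in $B$ cover $B$. Note that $\pi(B)\le\rho$. The following lemma refines the argument in~\cite[Example 1.6]{Spinka}. It lets each isolated part of a block be tested with its own precision.

\begin{lemma}\label{lem:test}
Suppose that $X$ is finitary. There are $r_0\ge1$, $\rho_0<1$ and integers $g(s,\eta)\ge r_0$, for $s\ge0$ and $\eta>0$, with the following property. Let $B_1,\dots,B_n$ be disjoint non-empty subsets of a block $A$ with
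\[
 \diam B_i\le s_i\qquad\text{and}\qquad\dist(B_i,A\setminus B_i)>2g(s_i,\eta_i).
\]
Let $S\subseteq A\setminus\bigcup_iB_i$ have mutual distances greater than $2r_0$. Then
\[
 p_A\le\rho_0^{|S|}\prod_{i=1}^n\bigl(\pi(B_i)+\eta_i\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(b) and (c)]
\emph{Choice of constants.} Let $\theta_0=|\Lambda_{2r_0}|^{-1}\log(1/\rho_0)$. For $j\ge1$, inductively choose an integer $m_j\ge2$ with $3b/m_j\le2^{-j-1}\min_{i<j}\theta_i$, and put
\[
 \eta_j=(1-\rho)2^{-jm_j-1},\qquad\theta_j=m_j^{-1}\log(1+\eta_j).
\]
Then
\begin{equation}\label{eq:slack}
 \sum_{i>j}3b/m_i\le\theta_j/2\qquad\text{for all }j\ge0 .
\end{equation}
Starting from $R_0=0$, define
\begin{gather*}
 s_{j,0}=R_{j-1}+1,\qquad s_{j,t+1}=\max\{s_{j,t},\,2g(m_js_{j,t},\eta_j)\}\quad(0\le t<m_j),\\
 \ell_j=s_{j,m_j},\qquad R_j=m_j\ell_j .
\end{gather*}

\emph{Decomposition of a block.} Fix $k$ and $A$. An $r$-\emph{component} of a set is a component of the graph that joins its points at distance at most $r$. Put $A_k=A$. For $j=k,\dots,1$, let $A_{j-1}$ be the union of the $\ell_j$-components of $A_j$ that have at least $m_j$ points. Since $\ell_j$ increases with $j$, the $\ell_j$-components of $A_j$ are $\ell_j$-components of $A$.

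Consider an $\ell_j$-component of $A_j$ with fewer than $m_j$ points. The number of its $s_{j,t}$-components is non-increasing in $t$, so for some $t<m_j$ it is the same for $t$ and $t+1$. Call its $s_{j,t}$-components \emph{pieces of rank $j$}. Such a piece $B$ satisfies
\[
 |B|<m_j,\qquad\diam B\le m_js_{j,t}\le R_j,\qquad\dist(B,A\setminus B)>2g(m_js_{j,t},\eta_j).
\]
The pieces of rank $j$ partition $A_j\setminus A_{j-1}$. We write $j(B)$ for the rank of $B$.

Let $S$ be a maximal subset of $A_0$ with mutual distances greater than $2r_0$, so that $|S|\ge|A_0|/|\Lambda_{2r_0}|$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:upper}
 p_A\le e^{-\theta_0|A_0|}\prod_{\text{pieces }B}\bigl(\pi(B)+\eta_{j(B)}\bigr).
\end{equation}

\emph{Lower bound on $\kappa_k(A)$.} An $\ell_j$-component with $n\ge m_j$ points is traversed by a walk with at most $2n$ steps of length at most $\ell_j$. Cutting the walk into stretches of $m_j$ steps covers the component by at most $3n/m_j$ sets of diameter at most $R_j$. By \eqref{eq:cover}, the event $G_j=\{A_{j-1}\subseteq\xi^j\}$ therefore has probability at least $\exp(-3b|A_{j-1}|/m_j)$.

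For a piece $B$ of rank $j$, let $H_B$ be the event that $B$ is covered by the selected blocks inside it, or that $B\subseteq U_j$. By \eqref{eq:cover}, and since $\pi(B)+\eta_j\le1$,
\[
 \bP(H_B)\ge\pi(B)+(1-\rho)2^{-jm_j}=\pi(B)+2\eta_j\ge\bigl(\pi(B)+\eta_j\bigr)e^{\theta_j|B|}.
\]
If $G_1,\dots,G_k$ all occur, then $A_0\subseteq U_k$, and every piece of rank $j$ lies in $\xi^i$ for $j<i\le k$. If all the $H_B$ occur as well, then $A\subseteq V_k(A)\cup U_k$. These events are increasing, so $\kappa_k(A)$ is at least the product of their probabilities.

Give the points of $A_0$ rank $0$, and the other points the rank of their piece. Comparing the product with \eqref{eq:upper} and using \eqref{eq:slack}, we get
\[
 \kappa_k(A)\ge p_A\exp\sum_{x\in A}\Bigl(\theta_{j(x)}-\sum_{i>j(x)}\frac{3b}{m_i}\Bigr)\ge p_A\exp\Bigl(\frac{|A|}2\min_{j\le k}\theta_j\Bigr).
\]
This proves (b).

For (c), suppose that $X$ is finitary and take the scales from (b). The blocks of size at most $n_0$ contribute a finite amount to \eqref{eq:criterion}, since $\kappa_k(A)\ge2^{-k|A|}$. The others contribute at most $\sum_{n>n_0}M_ne^{-c_kn}$, which is finite for large $n_0$. The converse is (a).
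\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Realize $X$ as a finitary factor of $W$, with coding radius $\tau$. Choose $r_0$ with $\rho_0:=\rho+\bP(\tau>r_0)<1$. The event $\{x\in X\}$ is then contained in an event of probability at most $\rho_0$ that is determined by $W$ on $x+\Lambda_{r_0}$.

Given $s$ and $\eta$, choose $w$ and then $r\ge r_0$ such that
\[
 |\Lambda_s|\sum_{A'\ni o,\ \diam A'>w}p_{A'}\le\frac\eta2,\qquad|\Lambda_{s+w}|\,\bP(\tau>r)\le\frac\eta2(1-\rho)^{|\Lambda_{s+w}|}.
\]
Put $g(s,\eta)=w+r$. Let $\diam B\le s$, and let $Z_B$ be the event that $X$ does not meet $(B+\Lambda_w)\setminus B$. By Harris' inequality, $\bP(Z_B)\ge(1-\rho)^{|\Lambda_{s+w}|}$.

Conditioning on $Z_B$ only removes the blocks that meet $(B+\Lambda_w)\setminus B$. Any other block that meets $B$ is contained in $B$ or has diameter greater than $w$. Hence $\bP(B\subseteq X\mid Z_B)\le\pi(B)+\eta/2$. Enlarge the event $Z_B\cap\{B\subseteq X\}$ by the event that some site of $B+\Lambda_w$ has coding radius greater than $r$. The enlarged event is determined by $W$ on $B+\Lambda_{g(s,\eta)}$, and its probability is at most $\bP(Z_B)(\pi(B)+\eta)$.

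The neighbourhoods associated in this way with the sets $B_i$ and with the points of $S$ are disjoint. By independence,
\[
 \bP\Bigl(\{A\subseteq X\}\cap\bigcap_iZ_{B_i}\Bigr)\le\rho_0^{|S|}\prod_i\bP(Z_{B_i})\bigl(\pi(B_i)+\eta_i\bigr).
\]
On the other hand, $A$ does not meet any of the sets on which the events $Z_{B_i}$ depend, so its selection is independent of them. By Harris' inequality, the left side is at least $p_A\prod_i\bP(Z_{B_i})$.
\end{proof}

\subsection{Recording the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:hat}]
Assume \eqref{eq:hat}. Since $n_r(A)$ is non-increasing in $r$, there are scales such that $\sum_{A\ni o}p_A\exp(b2^jn_{R_j}(A))<\infty$ for every $j$. By \eqref{eq:cover} and convexity,
\[
 \frac1{\bP(A\subseteq U_k)}\le\exp\Bigl(b\sum_{j\le k}n_{R_j}(A)\Bigr)\le2^{-k}+\sum_{j\le k}2^{-j}\exp\bigl(b2^jn_{R_j}(A)\bigr).
\]
So \eqref{eq:criterion} holds with $\bP(A\subseteq U_k)$ in place of $\kappa_k(A)$. Run the construction in the proof of Theorem~\ref{thm:criterion}(a) with case (ii) of Lemma~\ref{lem:step}. Now no indicator is ever resampled, and a block of level $k$ can be selected only if it lies in $U_k$. If $x\notin\xi^j$ initially, then no selected block of level at least $j$ contains $x$. Thus $\hat X$ is finitary.

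Conversely, suppose that $\hat X$ is finitary and that $M_n\le e^{Cn}$ for large $n$. Then $X$ is finitary, so $\sum_{A\ni o}p_Ae^{\lambda_0|A|}<\infty$ for some $\lambda_0>0$ by~\cite[Theorem 1.2]{Spinka}. Given $\lambda$, choose $\varepsilon>0$ with $(\varepsilon e^\lambda)^{\lambda_0/\lambda}\le e^{-C-1}$. Consider the event that the coding radius of $\hat X_o$ exceeds $r$, or that $o$ lies in a selected block of diameter greater than $r$. It is determined by the i.i.d.\ field on $\Lambda_r$, and we fix $r$ so that its probability is at most $\varepsilon$.

A maximal subset of $A$ with mutual distances greater than $2r$ has at least $n_{4r}(A)$ points. Hence $p_A\le\varepsilon^{n_{4r}(A)}$ whenever $\diam A>r$. Now consider $\sum_{A\ni o}p_Ae^{\lambda n_{4r}(A)}$. The blocks of bounded size, and those with $\lambda n_{4r}(A)\le\lambda_0|A|$, contribute a finite amount. Each remaining block contributes at most $e^{-(C+1)|A|}$. This proves \eqref{eq:hat}.

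For connected blocks, the walk argument above gives $n_r(A)\le1+2|A|/r$, so any exponential moment implies \eqref{eq:hat}. The converse is again~\cite[Theorem 1.2]{Spinka}.
\end{proof}

\section{Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}

Reducing a classification problem in ergodic theory to the well-foundedness of trees goes back at least to Foreman, Rudolph and Weiss~\cite{FRW}. A \emph{tree} is a set of finite sequences of positive integers that is closed under taking initial segments. The trees with an infinite branch form a complete analytic subset of the space of trees~\cite[Theorem 27.1]{Kechris}. We will associate a block with each finite sequence $h$, designed to obstruct all codings whose radii are bounded by $h$.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
On $\cC$ we have $M_n\le n$, and $\kappa_k(A)$ is a polynomial in finitely many of the $p_B$. By Theorem~\ref{thm:criterion}(c), the set in question is the projection of a Borel set of pairs $(p,(R_j))$, and so it is analytic. It remains to construct a continuous map $T\mapsto p^T$ from trees to $\cC$ such that $X$ is finitary if and only if $T$ has an infinite branch.

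\emph{The blocks.} Enumerate the non-empty finite sequences $h=(h_1,\dots,h_m)$ of positive integers. Along this enumeration, choose strictly increasing integers $N_h\ge2^{m+4}$. Let $A_h=P_1\cup\dots\cup P_m$, where $P_i$ is an arithmetic progression on the first coordinate axis with spacing $h_i$ and
\[
 |P_i|=2^{i+3}N_h .
\]
Place the progressions at mutual distances greater than $\max_ih_i$. We take $N_h$ to grow so quickly that the sizes $|A_h|$ are distinct. Note that $16N_h\le|A_h|\le N_h^2$.

Say that $h$ \emph{bars} $T$ if there is no $(t_1,\dots,t_m)\in T$ with $t_i\le h_i$ for all $i\le m$. Define $p^T$ by giving the singletons probability $1/2$, giving the translates of $A_h$ probability
\[
 2^{-|A_h|}e^{N_h}\qquad\text{if }h\text{ bars }T,
\]
and giving all other blocks probability $0$. Then $p^T\in\cC$, since $\log2-1/16>1/2$. Whether $h$ bars $T$ depends on finitely many sequences, so the map is continuous.

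\emph{Trees without an infinite branch.} Suppose that $X$ is finitary, and let $g$ be as in Lemma~\ref{lem:test}. Put $\eta_i=4^{-i-3}$ and $h_i=2g(0,\eta_i)+1$ for all $i\ge1$. The sequences in $T$ that are coordinatewise bounded by $(h_i)_{i\ge1}$ form a finitely branching tree without an infinite branch. By K\"onig's lemma this tree is finite, so $h=(h_1,\dots,h_m)$ bars $T$ for some $m\ge1$.

Apply Lemma~\ref{lem:test} to the singletons of $A_h$, with precision $\eta_i$ for the points of $P_i$. Since $\pi(\{x\})=1/2$, we obtain
\[
 2^{-|A_h|}e^{N_h}\le\prod_{i\le m}\Bigl(\frac12+\eta_i\Bigr)^{|P_i|}\le2^{-|A_h|}\exp\Bigl(2\sum_{i\le m}\eta_i|P_i|\Bigr)\le2^{-|A_h|}e^{N_h/4}.
\]
This is a contradiction, so $X$ is not finitary.

\emph{Trees with an infinite branch.} Let $(u_i)_{i\ge1}$ be a branch, and choose scales with $R_j\ge b\,2^{j+2}\max_{i\le j}u_i$. If $h$ bars $T$, then $h_i<u_i$ for some $i\le m$. Fix such an $i$, and fix $k$. We have $A_h\subseteq V_k(A_h)\cup U_k$ as soon as the following increasing events occur:
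\begin{itemize}
\item every point of $A_h\setminus P_i$ is a selected singleton;
\item every point of $P_i$ is a selected singleton or lies in $U_{\min(i,k)}$;
\item $P_i\subseteq\xi^j$ for $i<j\le k$.
\end{itemize}
In the second item, each point succeeds with probability at least $\frac12(1+2^{-i})$. For the third, $n_{R_j}(P_i)\le1+|P_i|u_i/R_j$, and $\sum_{j>i}bu_i/R_j\le2^{-i}/4$. We use Harris' inequality, \eqref{eq:cover} and $\log(1+2^{-i})\ge\frac34\,2^{-i}$ to get
\[
 \kappa_k(A_h)\ge2^{-|A_h|}\exp\Bigl(\frac12\,2^{-i}|P_i|-bk\Bigr)=2^{-|A_h|}e^{4N_h-bk}.
\]
The blocks other than singletons thus contribute at most $e^{bk}\sum_hN_h^2e^{-3N_h}<\infty$ to \eqref{eq:criterion}. By Theorem~\ref{thm:criterion}(a), $X$ is finitary.
\end{proof}

\begin{remark}
On $\cC$, Theorem~\ref{thm:hat} characterizes the finitary $\hat X$ by a Borel condition. The complexity in Theorem~\ref{thm:analytic} comes entirely from the fact that, in $X$, a large block can be mistaken for a union of singletons.
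\end{remark}

\section{Finitary coding of the Schonmann projection}\label{sec:Ising}

\subsection{A finitary Borel--Cantelli lemma}

If the probabilities of a sequence of events are summable, only finitely many of them occur, but one usually cannot tell when the last has occurred. The next proposition makes this possible when the probabilities decay exponentially in the volume. Its proof monitors conditional probabilities of bad events, an idea familiar from Beck's algorithmic version of the local lemma~\cite{Beck}.

\begin{proposition}\label{prop:BC}
Let $a\in\bN$, $\gamma>0$ and $L_k=a3^k$. Let $W^1,W^2,\dots$ be independent i.i.d.\ fields on $\bZ^d$ with values in standard Borel spaces. For all large $k$, let $E^k$ be an event determined by $W^k$ and $W^{k+1}$ on $\Lambda_{L_k}$, with $\bP(E^k)\le\exp(-\gamma L_k^d)$. Write $E^k_x$ for its translate by $x$. Then the fields $W^k$ can be realized jointly with a field of integers $(k_x)_{x\in\bZ^d}$, each of these fields being a finitary factor of one i.i.d.\ field, so that a.s.\ $E^k_x$ fails for all $x$ and all $k\ge k_x$.
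\end{proposition}

\begin{proof}
Put
\[
 \gamma'=\frac{\gamma}{4^{d+1}(1+3^d)},\qquad s_k=\exp(-\gamma'L_k^d),\qquad\delta_k=\frac{s_k}{2|\Lambda_{2L_k}|}.
\]
Fix $k_0$ so large that, for $k\ge k_0$, the hypotheses hold and $\delta_k\ge s_k^2$. Then
\begin{equation}\label{eq:risk}
 \bP(E^k)\,(\delta_k\delta_{k+1})^{-4^d}\le\exp(-\gamma L_k^d/2)<1\qquad\text{for }k\ge k_0 .
\end{equation}
For $k\ge k_0$, select each cube $y+\Lambda_{2L_k}$ independently with probability $s_k$, and let $I^k_y$ be its indicator. These blocks are connected and have an exponential moment. By Theorem~\ref{thm:hat}, the selected cubes containing a given site can be determined in a finitary way. Let $k_x$ be the least $k\ge k_0$ such that no selected cube with index at least $k$ contains $x$.

\emph{Cells.} For each $k\ge k_0$, take an independent finitary colouring in which sites within distance $4L_k$ have different colours. Go through the colours in order. Each site $y$ of the current colour that is not yet in a cell becomes the \emph{centre} of a new cell, which consists of the sites of $y+\Lambda_{L_k}$ not yet in a cell. The cells partition $\bZ^d$, and their centres are more than $L_k$ apart. So a translate of $\Lambda_{L_k}$ meets at most $4^d$ cells, and the centres of these cells have distinct colours.

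\emph{Sampling.} Sample $W^k$ directly for $k<k_0$. For $k=k_0,k_0+1,\dots$, sample $W^k$ cell by cell, in the order of the colours of the centres. At any stage, the \emph{risk} of $E^j_x$ is its probability when the values sampled so far are kept and all others are drawn independently from their laws.

Consider a cell $Q$ with centre $y$, on which $W^k$ is about to be sampled. Call a value of $W^k|_Q$ \emph{alarming} if it would increase the risk of some $E^j_x$ to more than $1/\delta_k$ times its current value. Here $j\in\{k-1,k\}$, $j\ge k_0$ and $x\in y+\Lambda_{2L_k}$; no other risk depends on this value. By Markov's inequality and a union bound, the alarming values have probability at most $s_k$ under the product law $\mu_Q$ of $W^k|_Q$.

Let $\mu^0_Q$ be $\mu_Q$ conditioned on the value not being alarming. Then $(1-s_k)\mu_Q^0\le\mu_Q$, so $\mu^1_Q:=(\mu_Q-(1-s_k)\mu^0_Q)/s_k$ is a probability measure. Using fresh randomness, sample $W^k|_Q$ from $\mu^0_Q$ if $I^k_y=0$, and from $\mu_Q^1$ if $I^k_y=1$.

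The variable $I^k_y$ is independent of the colourings and of all values of the fields sampled earlier. Given these, the cells of the current colour therefore receive independent values with laws $\mu_Q$. So the fields $W^k$ have the correct joint law. Each of them is produced in finitely many rounds of bounded range from finitary inputs, and hence is finitary.

Finally, let $j\ge k_x$. The risk of $E^j_x$ is affected by at most $4^d$ cells for $W^j$ and at most $4^d$ cells for $W^{j+1}$, and by at most one cell in each round. The cube attached to the centre of any such cell contains $x$, so it is not selected. Hence none of these cells receives an alarming value, and by \eqref{eq:risk} the final risk of $E^j_x$ is less than $1$. The final risk is the indicator of $E^j_x$, so this event fails.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Ising}}

In this subsection, $\Delta_n=[-n,n]^{d+1}\cap\bZ^{d+1}$. Let $\omega$ be the wired FK--Ising configuration on $\bZ^{d+1}$ at $\beta>\beta_c$. It has a.s.\ exactly one infinite cluster. One obtains $\sigma\sim\mu^+_\beta$ by giving that cluster the sign $+$, and the finite clusters independent fair signs; see~\cite{Grimmett}. We use three further known results.

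\begin{enumerate}[label=(\Roman*)]
\item \emph{$\omega$ is a finitary factor of an i.i.d.\ field on $\bZ^{d+1}$, with a coding radius that has exponential tails.} Harel and Spinka~\cite[Theorem 7]{HS} bound the tail by the difference between the wired and free edge marginals at the centre of a large ball. For $d+1\ge3$, this difference decays exponentially by Duminil-Copin, Goswami and Raoufi~\cite{DGR}. In the plane, apply~\cite[Theorem 1]{HS} to the dual configuration, which is subcritical.
\item \emph{The probability that the restriction of $\omega$ to $\Delta_n$ has two clusters of diameter at least $n/2$ tends to $0$.} For $d+1\ge3$ this follows from Pisztora~\cite{Pisztora} and Bodineau~\cite{Bodineau}. In the plane it follows from the exponential decay of dual connectivities~\cite{BDC}.
\item \emph{For each $\varepsilon\in(0,1/2)$ there are $p_0<1$ and $c>0$ such that, in Bernoulli site percolation with parameter $p_0$ on a cube of large side length $n$ in $\bZ^{d+1}$, some cluster contains more than a fraction $1-\varepsilon$ of the sites with probability at least $1-e^{-cn^d}$.} This is due to Deuschel and Pisztora~\cite{DP}.
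\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Ising}]
Let $Y$ be an i.i.d.\ field on $\bZ^{d+1}$ that consists of the field in (I) and an independent fair sign at each site. Give each finite cluster of $\omega$ the sign of its lexicographically first site. Then $\sigma$ is a factor of $Y$.

Let $K$ be a large integer. Call a site \emph{strong} if it is connected in $\omega$ to a site at distance $6K$ from it. Call $z\in\bZ^{d+1}$ \emph{good} if
\begin{itemize}
\item $Kz+\Delta_K$ contains a strong site;
\item all strong sites in $Kz+\Delta_{2K}$ are connected to each other within $Kz+\Delta_{8K}$;
\item all edges in $Kz+\Delta_{8K}$ have coding radius at most $K$.
\end{itemize}
This event is determined by $Y$ on $Kz+\Delta_{10K}$. By (I), (II) and the existence of an infinite cluster, its probability tends to $1$ as $K\to\infty$. If $z$ and $z'$ are good neighbours, then the strong sites of $Kz+\Delta_K$ and $Kz'+\Delta_K$ are all connected to each other.

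Let $\varepsilon=3^{-d-1}/5$. By the theorem of Liggett, Schonmann and Stacey~\cite{LSS}, we can fix $K$ so that the good sites dominate Bernoulli site percolation with the parameter $p_0$ of (III). Consider the cubes
\[
 Q_k=\bigl([-2\cdot3^k,2\cdot3^k]^d\times[3^k,5\cdot3^k]\bigr)\cap\bZ^{d+1}.
\]
A cluster of good sites in $Q_k$ is \emph{dense} if it has more than $(1-\varepsilon)|Q_k|$ sites. There is at most one dense cluster. Let $E^k$ be the event that there is none. By (III), $\bP(E^k)\le\exp(-c3^{kd})$ for large $k$. Moreover,
\[
 |Q_k\cap Q_{k+1}|\ge\tfrac12\,3^{-d-1}|Q_{k+1}|>\varepsilon|Q_k|+\varepsilon|Q_{k+1}|,
\]
so dense clusters in $Q_k$ and $Q_{k+1}$ must intersect.

For $x\in\bZ^d$, let $W^1_x$ consist of the variables $Y_{(x,t)}$ with $|t|<6K$. For $k\ge2$, let $W^k_x$ consist of those with $2\cdot3^{k-1}K\le|t|<2\cdot3^kK$. For large $k$, the event $E^k$ is determined by $W^k$ and $W^{k+1}$ on $\Lambda_{12K3^k}$. Realize these fields, and hence $Y$, $\omega$ and $\sigma$, as in Proposition~\ref{prop:BC}. The restriction of $\sigma$ to $\bZ^d\times\{0\}$ is then a factor of an i.i.d.\ field on $\bZ^d$. By (I), the state of every edge of $\omega$ is determined by an a.s.\ finite portion of that field.

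It remains to determine the spin at the origin. First find $k_o$. For every $k\ge k_o$, the cube $Q_k$ has a dense cluster, and consecutive ones intersect. So the dense cluster of $Q_{k_o}$ is part of an infinite cluster of good sites. Take its first site $z$, and the first strong site $v\in Kz+\Delta_K$. Then $v$ lies in the infinite cluster of $\omega$, and it has been found by a finite inspection.

Now explore the $\omega$-cluster of the origin in growing boxes. Since the infinite cluster is unique, a.s.\ we eventually find either that the cluster is finite or that it contains $v$. In the first case we read off its sign, and in the second the spin is $+$.
\end{proof}

\begin{remark}
The dimensions match exactly in this argument. Disconnecting a box in $\bZ^{d+1}$ has a cost of surface order $n^d$. On $\bZ^{d+1}$, deviations this cheap are what prevents a finitary coding of $\mu^+_\beta$~\cite{vdBS}. Seen from the hyperplane, the same cost is of volume order, which is what Theorem~\ref{thm:hat} requires of a process of cubes.
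\end{remark}

\end{document}
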